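\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand\B{\mathbb B}
\newcommand\C{\mathbb C}
\newcommand\h{\mathcal H}
\newcommand\K{\mathcal K}
\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\N{\mathcal N}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Re{\operatorname{Re}}

\title{A dimension-free Riesz--Herglotz theorem\\ for the Fantappi\`e transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every function in the positive Schur class of the ball is dominated, in the
order of that class, by the Herglotz transform of a positive measure on the
sphere. The bound on the mass is independent of the dimension. Dually, the norm
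of the symmetrized functional calculus for non-commuting row contractions is
given, up to an absolute constant, by the supremum of one explicit
pluriharmonic function.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A positive measure $\mu$ on the boundary of the unit ball $\B\subset\C^n$ has a
Fantappi\`e transform and a Herglotz transform,
$$
(\F\mu)(z)=\int\frac{d\mu(\zeta)}{1-\la z,\zeta\ra},\qquad
(H\mu)(z)=\int\frac{1+\la z,\zeta\ra}{1-\la z,\zeta\ra}\,d\mu(\zeta).
$$
Let $M^+$ be the cone of functions $H\mu+it$, $t$ real, and $O^+$ the cone of
all holomorphic functions on $\B$ with non-negative real part. Between them
lies the {\it positive Schur class} $S^+$, which consists of the holomorphic
$g$ for which
$$
K_g(z,w)=\frac12\;\frac{g(z)+\overline{g(w)}}{1-\la z,w\ra}
$$
is positive semi-definite. For $n=1$ the three cones coincide; this is the
theorem of Riesz and Herglotz.

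McCarthy and Putinar \cite{MP} set out to see what is left of that theorem when
$n\ge2$. They proved that $M^+\subsetneq S^+\subsetneq O^+$, and they
represented $S^+$ by non-commuting isometries in place of measures. Jury
\cite{J1} then answered their question on the self-duality of $S^+$ by showing
that even commuting operators represent a strictly smaller class. The usual
substitute for a measure has since been a state on a non-commutative operator
system \cite{J2,JM}.

The purpose of this article is to show that ordinary measures suffice once
equality is relaxed to domination: {\it there is an absolute constant $C$ such
that for every $n$ and every $g\in S^+$ one can find a positive measure $\mu$
on $\partial\B$, of mass $C\Re g(0)$, with $H\mu-g\in S^+$}
(Theorem~\ref{main}). Thus $S^+$ is the only face of $S^+$ that contains $M^+$.
This does not give a test for membership in $M^+$ itself. It does give an exact
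integral representation of the linear span of $S^+$, and it shows that every
function in the Drury space $\h$, the space with kernel $1/(1-\la z,w\ra)$, is
a multiplier times the Fantappi\`e transform of a probability measure. The
corresponding domination statement for $O^+$ is false.

The dual statement concerns the symmetrized functional calculus
$p\mapsto p_s(T)$ of \cite{MP}. For commuting row contractions, Drury \cite{Dr}
found that the best bound for $\|p(T)\|$ is the multiplier norm of $p$ on $\h$.
Davidson and Pitts \cite{DP} showed that this bound fails for $p_s(T)$ without
commutativity. We find the correct quantity:
$$
\sup_\B\Re V_p\ \le\ \sup_T\|p_s(T)\|^2\ \le\ C\sup_\B\Re V_p,
$$
where $T$ runs over all row contractions and
$$
V_p(z)=\Big\la p,\ \frac{1+\la\cdot,z\ra}{1-\la\cdot,z\ra}\,p\Big\ra_\h
$$
(Theorem~\ref{vN}). So a non-commutative operator norm is determined, within an
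absolute factor, by scalar values at points of the ball.

The function $V_p$ is the Sarason function of Aleman, Hartz, McCarthy and
Richter, to whom the closest earlier result is due. They proved in
\cite[Theorem 4.5]{A1} that for finite $n$, boundedness of $\Re V_f$ makes $f$
a multiplier of $\h$; the converse fails \cite{A2}. Here boundedness of
$\Re V_f$ is shown to be {\it equivalent} to boundedness on the full Fock space,
and their theorem is extended to $n=\infty$, the case which is universal for
complete Pick spaces \cite{AM}. A potential theory for $\h$ built on $\F\mu$
was developed by Chalmoukis and Hartz \cite{CH}. As far as we know, the two
theorems above are new already for $n=2$.

The proof has two independent parts. Sections 2--4 establish a maximum
principle: {\it if $g\in S^+$, then the real part of multiplication by $g$ on
$\h$ is at most an absolute constant times $\sup\Re g$.} We pass from $\h$ to a
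Bergman space through the spaces with kernels $(1-\la z,w\ra)^{-a}$. The number
of steps grows with $n$, but a commutator estimate shows that the step at $a$
costs only a factor $1+O(a^{-3/2})$. Section 5 passes from $\h$ to the full Fock
space by a Fej\'er--Riesz factorization. The measure is produced in Section 6.
Section 7 measures the failure of self-duality: without commutativity, Drury's
inequality loses exactly a factor of order $\sqrt{\log N}$ in degree $N$.
Section 8 treats $n=\infty$.

{\small\tableofcontents}

\section{Notation and Formulas}

The dimension $n$ is finite until Section 8. Put
$k(z,w)=k_w(z)=(1-\la z,w\ra)^{-1}$. For an integer $a\ge1$, let $\h_a$ be the
space with reproducing kernel $k^a$. The monomials are orthogonal in it, and
\begin{equation}\label{mono}
\|z^\alpha\|_a^2=\frac{\alpha!}{(a)_{|\alpha|}},\qquad
(a)_m=a(a+1)\cdots(a+m-1).
\end{equation}
We write $\h=\h_1$ and drop the subscript in that case. For $a\ge n$, the space
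$\h_a$ is the Hardy space or a weighted Bergman space, so its norm is the $L^2$
norm of a probability measure on $\overline\B$. Multiplication by $g$ is
written $M_g$, and $S_i$ is $M_{z_i}$ on $\h$. Functions holomorphic near
$\overline\B$ multiply every $\h_a$.

The inner product of a holomorphic function with a polynomial is a finite sum.
Expanding $K_g$ in monomials shows that
\begin{equation}\label{acc}
g\in S^+\quad\Longleftrightarrow\quad
\Re\la gp,p\ra\ge0\ \text{ for all polynomials }p .
\end{equation}
The dilate $g_r(z)=g(rz)$, $r<1$, is a Poisson average of the rotations
$g(e^{i\theta}z)$, so it lies in $S^+$ whenever $g$ does.

Regard $\h_s\otimes\h_t$ as a space of functions on $\B\times\B$. The rule
$k_\zeta^{s+t}\mapsto k_\zeta^s\otimes k_\zeta^t$ defines an isometry
$J=J_{s,t}:\h_{s+t}\to\h_s\otimes\h_t$, whose adjoint is restriction to the
diagonal. Let $\beta_{s,t}$ be the probability measure on $[0,1]$ proportional
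to $x^{s-1}(1-x)^{t-1}dx$; its $m$th moment is $(s)_m/(s+t)_m$. Then
\begin{gather}
(J_{s,t}f)(z,w)=\int_0^1f(xz+(1-x)w)\,d\beta_{s,t}(x),\label{beta}\\
(M_g^*\otimes I)J=(I\otimes M_g^*)J=JM_g^*.\label{inter}
\end{gather}
Both formulas are checked on kernel functions, the first by Euler's integral
$A^{-s}B^{-t}=\int(xA+(1-x)B)^{-s-t}d\beta_{s,t}(x)$.

A tuple $T=(T_1,\dots,T_n)$ is a {\it row contraction} if
$\sum T_iT_i^*\le I$, and a {\it row isometry} if $T_i^*T_j=\delta_{ij}I$.
Write $z\cdot T=\sum z_iT_i$. The symmetrized calculus is the linear map
$p\mapsto p_s(T)$ that sends $(\sum c_iz_i)^m$ to $(c\cdot T)^m$; it averages
each monomial over all orderings of its factors. We use three known results.

\begin{itemize}
\item[(D)] If $T$ is a commuting row contraction, then $\|p(T)\|\le\|M_p\|$
for all polynomials $p$ \cite{Dr}. If $T$ is also nilpotent, Fej\'er means
extend this to all multipliers of $\h$.
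\item[(P)] For each row contraction $T$ there is a row isometry $W$ on a larger
space such that every word in $T$ is the compression of the same word in $W$
\cite{P1}.
\item[(MP)] $S^+$ is the set of functions
$\la[2(I-z\cdot W)^{-1}-I]\xi,\xi\ra+it$, where $W$ is a row isometry and $t$
is real \cite{MP}.
\end{itemize}

\section{The radial derivative}

In this section and the next, $g$ is a fixed function in $S^+$, holomorphic
near $\overline\B$. Define
$$
\lambda_a=\sup\{\Re\la gy,y\ra_a:\ \|y\|_a=1\}.
$$
By (\ref{inter}), $M_g$ on $\h_{a+1}$ is a compression of $M_g\otimes I$ on
$\h_a\otimes\h_1$. Hence $0\le\Re M_g\le\lambda_a$ on $\h_a$, and
\begin{equation}\label{mon}
\lambda_1\ge\lambda_2\ge\cdots,\qquad
\lambda_a\le\sup_\B\Re g\quad\text{for }a\ge n.
\end{equation}

Let $R=\sum z_i\,\partial/\partial z_i$ and, for a given $a$, let
$D=R+a+\frac12$. Since $(m+a+\frac12)^2=(m+a)(m+a+1)+\frac14$, formula
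(\ref{mono}) gives
$$
\la Df,Dh\ra_{a+2}=a(a+1)\la f,h\ra_a+\tfrac14\la f,h\ra_{a+2}.
$$
In particular
\begin{equation}\label{D}
\|Df\|_{a+2}\le(a+\tfrac12)\|f\|_a .
\end{equation}
Take $f=gy$ and $h=y$, with $\|y\|_a=1$. Because $D(gy)=gDy+(Rg)y$ and
$\Re\la gy,y\ra_{a+2}\ge0$, we get
$$
a(a+1)\Re\la gy,y\ra_a\le(a+\tfrac12)^2\lambda_{a+2}
+(a+\tfrac12)\|(Rg)y\|_{a+2}.
$$
Dividing by $a(a+1)$ yields the following.

\begin{lemma}\label{step}
For every unit vector $y$ in $\h_a$,
$$
\Re\la gy,y\ra_a\le\Big(1+\frac1{4a^2}\Big)\lambda_{a+2}
+\frac1a\|(Rg)y\|_{a+2}.
$$
\end{lemma}

A rough bound on the last term already compares neighboring spaces.

\begin{lemma}\label{rough}
For every $a\ge1$ we have $\lambda_a\le10\lambda_{a+2}$.
\end{lemma}

\begin{proof}
Let $t>0$ and $b=e^{-tg}$. Then $M_b$ is a contraction on $\h_a$ and on
$\h_{a+2}$, while $M_{1/b}$ has norm at most $e^{t\lambda_{a+2}}$ on
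$\h_{a+2}$. We have
$$
t(Rg)y=b^{-1}\big(bDy-D(by)\big),
$$
so by (\ref{D}), $\|(Rg)y\|_{a+2}\le(2a+1)e^{t\lambda_{a+2}}/t$ for unit
vectors $y\in\h_a$. The infimum over $t$ is $e(2a+1)\lambda_{a+2}$. Now apply
Lemma~\ref{step} and note that $\frac54+3e<10$.
\end{proof}

\section{Restriction to the diagonal}

The operator $M_g$ need not be hyponormal on $\h_a$. We show here that its
self-commutator nevertheless controls $Rg$, with an error $O(a^{-2})$ that does
not depend on $n$.

In $\h_s\otimes\h_t$, let $\N_m$ be the closed subspace of functions vanishing
to order at least $m$ along the diagonal, and let $\E_m=\N_m\ominus\N_{m+1}$.
The whole space is the orthogonal sum of the $\E_m$, $m\ge0$, and $\E_0$ is the
range of $J$. This decomposition is familiar from the theory of higher order
Hankel forms; see \cite{FR}. A function $f\in\N_m$ is determined modulo
$\N_{m+1}$ by its {\it leading term}
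$\lim_{\varepsilon\to0}\varepsilon^{-m}f(z,z+\varepsilon\xi)$.

Fix an even integer $a=2c\ge4$. Passing through
$\h_1\otimes\h_{c-1}\otimes\h_c$, define
$$
U=(J_{1,c-1}^*\otimes I)(I\otimes J_{c-1,c}):\
\h_1\otimes\h_{a-1}\to\h_c\otimes\h_c .
$$

\begin{lemma}\label{U}
The operator $U$ intertwines $M_g\otimes I$ on the two spaces, and
$UJ_{1,a-1}=J_{c,c}$. It maps $\E_m$ into $\E_m$, and
$$
\|Uf\|^2=\frac{m!}{(a-1)_m}\|f\|^2,\qquad f\in\E_m .
$$
\end{lemma}

\begin{proof}
By (\ref{beta}),
\begin{align*}
(Uf)(z,w)&=\int f(z,\,xz+(1-x)w)\,d\beta_{c-1,c}(x),\\
(U^*h)(z,w)&=\int h(xz+(1-x)w,\,w)\,d\beta_{1,c-1}(x).
\end{align*}
The first formula gives the intertwining, and $UJ_{1,a-1}=J_{c,c}$ holds on
kernel functions.

The two arguments of $f$ differ by $(1-x)(w-z)$, and those of $h$ by $x(w-z)$.
So $U$ and $U^*$ both map $\N_m$ into $\N_m$, and they multiply leading terms
by $(c)_m/(a-1)_m$ and $m!/(c)_m$ respectively. Taking adjoints, both also map
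$\N_m^\perp$ into $\N_m^\perp$, hence $\E_m$ into $\E_m$. Therefore
$U^*U-m!/(a-1)_m$ maps $\E_m$ into $\E_m\cap\N_{m+1}=\{0\}$.
\end{proof}

\begin{prop}\label{comm}
If $a\ge4$ is even and $y$ is a unit vector in $\h_a$, then
$$
\frac1a\|(Rg)y\|_{a+2}^2\le\|M_gy\|_a^2-\|M_g^*y\|_a^2
+\frac{8\lambda_{a-1}^2}{(a-1)(a-3)} .
$$
\end{prop}

\begin{proof}
Put
$$
X=(M_g\otimes I)J_{1,a-1}y,\qquad Y=UX=(M_g\otimes I)J_{c,c}y,
$$
and let $X_m$, $Y_m$ be their components in $\E_m$.

We first bound the components with $m\ge2$. The operator
$A=(\Re M_g)\otimes I$ on $\h_1\otimes\h_{a-1}$ is positive. Multiplication by
$g(z)-g(w)$ sends $\N_m$ into $\N_{m+1}$, so for every $m\ge0$ and $f\in\E_m$,
$$
\la Af,f\ra=\Re\la(I\otimes M_g)f,f\ra\le\lambda_{a-1}\|f\|^2 .
$$
By (\ref{inter}), $(M_g^*\otimes I)Jy$ lies in $\E_0$. So for $m\ge1$, the
Cauchy--Schwarz inequality for $A$ gives
$$
\|X_m\|^2=2\la AJy,X_m\ra\le2\lambda_{a-1}\|X_m\| .
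$$
Now $\sum_{m\ge0}m!/(a-1)_m=\int(1-x)^{-1}d\beta_{1,a-2}=(a-2)/(a-3)$. Removing
the first two terms and using Lemma~\ref{U}, we get
\begin{equation}\label{tail}
\sum_{m\ge2}\|Y_m\|^2\le\frac{8\lambda_{a-1}^2}{(a-1)(a-3)} .
\end{equation}

Next, let $\Sigma$ be the unitary on $\h_c\otimes\h_c$ that exchanges $z$ and
$w$. It preserves each $\N_m$ and multiplies leading terms by $(-1)^m$, so it
equals $(-1)^m$ on $\E_m$. Also $\Sigma Y=(I\otimes M_g)Jy$. Thus, by
(\ref{inter}),
$$
\sum_m(-1)^m\|Y_m\|^2=\la Y,\Sigma Y\ra
=\la(I\otimes M_g^*)Jy,(M_g^*\otimes I)Jy\ra=\|M_g^*y\|_a^2 .
$$
Since $\|Y_0\|=\|J^*Y\|_a=\|M_gy\|_a$, this gives
\begin{equation}\label{alt}
\|Y_1\|^2\le\|M_gy\|_a^2-\|M_g^*y\|_a^2+\sum_{m\ge2}\|Y_m\|^2 .
\end{equation}

Finally, for $f\in\h_c\otimes\h_c$ let $\tau f$ be the restriction of
$(R_z-R_w)f$ to the diagonal. Then $(\tau f)(z)=\la f,\phi_z\ra$, where
$\phi_z=Rk_z^c\otimes k_z^c-k_z^c\otimes Rk_z^c$, and
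$$
\la\phi_w,\phi_z\ra=2\big(k^cR^2k^c-(Rk^c)^2\big)
=a\la z,w\ra k^{a+2}=ak^{a+2}-ak^{a+1}.
$$
This kernel is dominated by $ak^{a+2}$, so $\|\tau f\|_{a+2}^2\le a\|f\|^2$.
The map $\tau$ annihilates $\N_2$ and all symmetric functions, among them
$\E_0$. Hence $\tau Y_1=\tau Y=(Rg)y$, and
$\|(Rg)y\|_{a+2}^2\le a\|Y_1\|^2$. Combine this with (\ref{tail}) and
(\ref{alt}).
\end{proof}

\section{A maximum principle for the positive Schur class}

As in the virial theorem of quantum mechanics, the commutator in
Proposition~\ref{comm} has mean zero on eigenvectors of $\Re M_g$. These,
or their approximate versions, are the only vectors we need.

\begin{theorem}\label{maxp}
There is an absolute constant $C_0$ such that for every $n$, every $g\in S^+$
and every polynomial $p$,
$$
\Re\la gp,p\ra\le C_0\,\big(\sup_\B\Re g\big)\,\|p\|^2 .
$$
\end{theorem}

\begin{proof}
Passing to dilates, we may assume that $g$ is holomorphic near $\overline\B$.
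Let $a\ge4$ be even, and choose unit vectors $y_j\in\h_a$ with
$(\Re M_g-\lambda_a)y_j\to0$. Since
$$
M_g^*M_g-M_gM_g^*=2(\Re M_g-\lambda_a)M_g-2M_g(\Re M_g-\lambda_a),
$$
we have $\|M_gy_j\|_a^2-\|M_g^*y_j\|_a^2\to0$. As $(a-1)(a-3)\ge3a^2/16$,
Proposition~\ref{comm} gives
$$
\limsup_j\|(Rg)y_j\|_{a+2}\le7a^{-1/2}\lambda_{a-1}.
$$
By (\ref{mon}) and Lemma~\ref{rough},
$\lambda_{a-1}\le\lambda_{a-2}\le100\lambda_{a+2}$. So Lemma~\ref{step},
applied to the $y_j$, yields
$$
\lambda_a\le(1+701a^{-3/2})\,\lambda_{a+2}.
$$
Iterate this from $a=4$ until $a\ge n$, and use (\ref{mon}). Since
$\lambda_1\le100\lambda_5\le100\lambda_4$, the theorem holds with $C_0$ equal
to $100$ times the convergent product $\prod_{a=4,6,\dots}(1+701a^{-3/2})$.
\end{proof}

No effort has been made to obtain a good value of $C_0$. From now on we put
$C=7C_0$.

\section{The symmetrized functional calculus}

Let $\K=\bigoplus_{m\ge0}(\C^n)^{\otimes m}$ be the full Fock space, and $L$
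the row isometry $L_i\xi=e_i\otimes\xi$. The map $p\mapsto p_s(L)1$ identifies
$\h$ with the symmetric tensors in $\K$. Then $p_s(L)\xi=p\otimes\xi$, the
restriction of $L_i^*$ to $\h$ is $S_i^*$, and for $h\in\h$ the projection of
$p\otimes h$ onto $\h$ is $ph$.

For a finite sequence $F=(f_j)$ of polynomials, define
$$
v_F=\sum_jM_{f_j}^*f_j,\qquad V_F=2v_F-v_F(0),\qquad
\sigma(F)=\sup_\B\Re V_F .
$$
Since $v_F(z)=\sum\la f_j,k_zf_j\ra$, the polynomial $V_F$ is the Sarason
function of $F$. The following identity is known; compare \cite{J2,A3}.

\begin{lemma}\label{square}
For every row isometry $W$,
$$
\sum_j(f_j)_s(W)^*(f_j)_s(W)=\Re\,(V_F)_s(W).
$$
\end{lemma}

\begin{proof}
If $p,q$ are homogeneous and $\deg p\le\deg q$, then
$p_s(W)^*q_s(W)=(M_p^*q)_s(W)$. Indeed, it is enough to take $p=u^l$ and
$q=u'^m$ with $u,u'$ linear, and then both sides equal
$\la u',u\ra^l\,u'(W)^{m-l}$. Now expand each $f_j$ in homogeneous parts.
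\end{proof}

Taking $W=L$, we see that
\begin{equation}\label{form}
\Re\la V_Fh,h\ra=\sum_j\|f_j\otimes h\|^2,\qquad h\in\h .
\end{equation}
In particular $V_F\in S^+$. In view of (\ref{form}), the first inequality in
the next lemma appears in \cite{A1}. The second is closely related to Hartz's
column--row theorem \cite{Ha}, but has a short direct proof.

\begin{lemma}\label{hank}
For polynomials $f$ and $h$, we have $\|fh\|\le\|f\otimes h\|$ and
$\|M_h^*f\|\le\|f\otimes h\|$.
\end{lemma}

\begin{proof}
The first holds because $fh$ is a projection of $f\otimes h$. For the second,
let subscripts denote homogeneous parts. If $m+l=i+j$, then
$$
\la f_m\otimes h_l,\,h_i\otimes f_j\ra=
\begin{cases}
\la M_{h_i}^*f_m,\,M_{h_l}^*f_j\ra,& m\ge i,\\
\la M_{f_j}^*h_l,\,M_{f_m}^*h_i\ra,& m<i.
\end{cases}
$$
Summing, we obtain
$$
\la f\otimes h,h\otimes f\ra=\|M_h^*f\|^2+\|M_f^*h-(M_f^*h)(0)\|^2 .
$$
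Reversing the order of the tensor factors is a unitary on $\K$ that takes
$f\otimes h$ to $h\otimes f$. So the left side is at most $\|f\otimes h\|^2$.
\end{proof}

Popescu's non-commutative Fej\'er--Riesz theorem \cite{P2} factors operators
that are known to be positive on all of $\K$. The next proposition produces a
factorization from information on $\h$ alone.

\begin{prop}\label{mate}
Let $F$ consist of polynomials of degree at most $N$, and suppose that
$\Re M_{V_F}\le\frac17$ on $\h$. Then there is a polynomial $G$ of degree at
most $N$ with $V_F+V_G=1$.
\end{prop}

\begin{proof}
Write $v=v_F$, and let $\mathcal P$ be the real vector space of polynomials of
degree at most $N$ that are real at $0$. The equation $tV_F+V_G=1$ is the same
as
\begin{equation}\label{ric}
M_G^*G=1-tv .
\end{equation}
For $0\le t\le1$, call a solution $G\in\mathcal P$ {\it admissible} if $M_G$ is
invertible on $\h$ and $\|M_{1/G}\|^2\le2$. Applying $M_{1/G}^*$ to
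(\ref{ric}) shows that such a solution satisfies
\begin{equation}\label{fix}
G=\frac1{G(0)}-tM_{1/G}^*v .
\end{equation}

\medskip\noindent
{\it Step 1: an admissible solution has $\|M_{1/G}\|^2\le7/4$.}
Fix a unit vector $h\in\h$, and let $Q$ be the projection of $\K$ onto
$\h^\perp$. On polynomials of degree at most $N$, consider the Hilbert
seminorm $|p|_h=\|Q(p\otimes h)\|$. We have
$$
L_i^*(p\otimes h)=(S_i^*p)\otimes h+p(0)S_i^*h,\qquad QL_i^*=QL_i^*Q,
$$
and therefore $\sum_i|S_i^*p|_h^2\le|p|_h^2$. So on the quotient by the null
vectors, the $S_i^*$ induce the adjoints of a commuting nilpotent row
contraction. By (D), $|M_\varphi^*p|_h\le\|M_\varphi\|\,|p|_h$ for every
multiplier $\varphi$. Constants are null vectors, so (\ref{fix}) gives
$|G|_h^2\le2t^2|v|_h^2$.

Let $B=t\Re\,(V_F)_s(L)=t\big(v_s(L)+v_s(L)^*-v(0)\big)$. By
Lemma~\ref{square}, $B\ge0$ and $I-B=G_s(L)^*G_s(L)\ge0$. Also
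$QBh=tQ(v\otimes h)$. Hence
$$
t^2|v|_h^2\le\|Bh\|^2\le\la Bh,h\ra\le\tfrac17 ,
$$
and
$$
\|Gh\|^2=\|G\otimes h\|^2-|G|_h^2=1-\la Bh,h\ra-|G|_h^2
\ge1-\tfrac17-\tfrac27=\tfrac47 .
$$

\medskip\noindent
{\it Step 2: at an admissible solution, the derivative of the map
$G\mapsto M_G^*G$ of $\mathcal P$ into itself is invertible.}
Suppose that $h\in\mathcal P$ and $M_G^*h+M_h^*G=0$. Substituting (\ref{fix})
and applying $M_{1/G}^*$, we find
$$
h+\frac{h(0)}{G(0)^2}=t\,(M_{1/G}^*)^2\sum_jM_{f_j}^*\,M_h^*f_j .
$$
The left side has norm at least $\|h\|$, because $G(0)^2>0$. By (\ref{form})
and Lemma~\ref{hank}, the row $(M_{f_j}^*)$ has norm at most $1/\sqrt7$, and
$\sum\|M_h^*f_j\|^2\le\|h\|^2/7$. So the right side has norm at most
$\frac27\|h\|$, and $h=0$.

\medskip
Consider the set of $t\in[0,1]$ for which an admissible solution exists. It
contains $0$, with $G=1$. It is closed, because (\ref{ric}) forces $\|G\|\le1$
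and $\mathcal P$ is finite dimensional. It is open: Step 2 and the inverse
function theorem give nearby solutions, and by Step 1 these are admissible.
So it contains $1$.
\end{proof}

By Theorem~\ref{maxp}, $\Re M_{V_F}\le C_0\sigma(F)$. If $F\ne0$, we may
therefore apply the proposition to $F/\sqrt{C\sigma(F)}$. This proves the first
assertion of the next theorem.

\begin{theorem}\label{vN}
For every finite sequence $F$ of polynomials there is a polynomial $G$ with
$V_F+V_G=C\sigma(F)$. Moreover, for every polynomial $p$,
$$
\sigma(p)\ \le\ \|p_s(L)\|^2\ \le\ \sup_T\|p_s(T)\|^2\ \le\ C\sigma(p),
$$
the supremum being over all row contractions $T$.
\end{theorem}

\begin{proof}
The first inequality is (\ref{form}) with $h=k_z/\|k_z\|$. For a row isometry
$W$, the first assertion and Lemma~\ref{square} give
$$
p_s(W)^*p_s(W)+G_s(W)^*G_s(W)=C\sigma(p)I .
$$
The last inequality now follows from (P).
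\end{proof}

\section{Herglotz transforms}

We can now prove the main result.

\begin{theorem}\label{main}
For every $g\in S^+$ there is a positive measure $\mu$ on $\partial\B$, of
total mass $C\Re g(0)$, such that $H\mu-g\in S^+$. In particular,
$$
\Re g(z)\le\int_{\partial\B}
\frac{1-|\la z,\zeta\ra|^2}{|1-\la z,\zeta\ra|^2}\,d\mu(\zeta),\qquad z\in\B .
$$
\end{theorem}

\begin{proof}
Given $F=(f_j)$, take $G$ as in Theorem~\ref{vN}, so that
$v_F+v_G=C\sigma(F)$. For any polynomial $p$ we have
$\la gp,p\ra=\la g,v_p\ra$. Since $\Re\la gG,G\ra\ge0$, it follows that
$$
\sum_j\Re\la gf_j,f_j\ra\le\Re\la g,v_F+v_G\ra
=C\Re g(0)\,\max_{\partial\B}\Re V_F .
$$
Thus none of the continuous functions
$$
\psi_F(\zeta)=C\Re g(0)\,\Re V_F(\zeta)-\sum_j\Re\la gf_j,f_j\ra
$$
is strictly negative on all of $\partial\B$. They form a convex cone, as one
sees by scaling and concatenating the sequences $F$. Separating this cone from
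the open cone of strictly negative functions, we obtain a probability measure
$\nu$ with $\int\psi_F\,d\nu\ge0$ for all $F$.

Let $\mu=C\Re g(0)\,\nu$. For every polynomial $p$,
$$
\Re\la(H\mu)p,p\ra=\int\Re V_p\,d\mu\ge\Re\la gp,p\ra .
$$
By (\ref{acc}), $H\mu-g\in S^+$.
\end{proof}

The domination leads to an exact formula. For $\zeta\in\partial\B$, let
$z^\zeta=z-\la z,\zeta\ra\zeta$ be the part of $z$ orthogonal to $\zeta$.

\begin{cor}
A function $g$ belongs to the linear span of $S^+$ if and only if
\begin{equation}\label{rep}
g(z)=\int_{\partial\B}
\frac{c(\zeta)+z^\zeta\cdot\Phi_\zeta(z)}{1-\la z,\zeta\ra}\,d\mu(\zeta)
\end{equation}
for some finite positive measure $\mu$, some $c\in L^2(\mu)$ and some
$\Phi\in L^2(\mu;\h\otimes\C^n)$.
\end{cor}

\begin{proof}
Since $1-\la z,\zeta\ra\la\zeta,w\ra=1-\la z,w\ra+\la z^\zeta,w^\zeta\ra$,
$$
K_{H\mu}(z,w)=\int\frac{1+\la z^\zeta,w^\zeta\ra\,k(z,w)}
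{(1-\la z,\zeta\ra)(1-\la\zeta,w\ra)}\,d\mu(\zeta).
$$
So for fixed $\mu$, the functions (\ref{rep}) are exactly the elements of the
Hilbert space with reproducing kernel $K_{H\mu}$. These spaces increase with
$\mu$, so their union is a vector space. It contains the constants, because
normalized surface measure has Herglotz transform $1$. If $g\in S^+$ and $\mu$
is as in Theorem~\ref{main}, then $K_{H\mu}$ dominates $K_g$. So the union
contains $2K_g(\cdot,0)=g+\overline{g(0)}$, and hence $g$.

Conversely, realize $H\mu$ as in (MP). From $W_i^*W_j=\delta_{ij}I$ we get
$$
K_{H\mu}(z,w)=\la(I-z\cdot W)^{-1}\xi,\,(I-w\cdot W)^{-1}\xi\ra .
$$
Every function (\ref{rep}) therefore has the form
$\la(I-z\cdot W)^{-1}\xi,\eta\ra$. By polarization and (MP), it lies in the
span of $S^+$.
\end{proof}

For $n=1$ we have $z^\zeta=0$, and (\ref{rep}) is the Cauchy transform of a
complex measure.

Functions in $\h$ are known to be quotients of multipliers (see \cite{A1}). The
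denominator can be taken to be the reciprocal of a Fantappi\`e transform.

\begin{cor}
Every $f\in\h$ can be written as $f=\varphi\cdot\F\nu$, where $\nu$ is a
probability measure on $\partial\B$ and $\|M_\varphi\|\le\sqrt C\,\|f\|$.
\end{cor}

\begin{proof}
By weak-$*$ compactness, it suffices to treat a polynomial $f$ of norm one.
Then $V_f(0)=1$, so $C\,H\nu-V_f\in S^+$ for some probability measure $\nu$. By
(\ref{form}), $\|fh\|^2\le\Re\la V_fh,h\ra$ for $h\in\h$. Apply this to the
rotations of $f$ and take a Poisson average. As $H\nu=2\F\nu-1$, we obtain
$$
\|f_rh\|^2\le\Re\la(V_f)_rh,h\ra
\le C\big(2\Re\la(\F\nu)_rh,h\ra-\|h\|^2\big)\le C\|(\F\nu)_rh\|^2 .
$$
The function $(\F\nu)_r$ is holomorphic and zero-free near $\overline\B$, so it
is an invertible multiplier. Hence $(f/\F\nu)_r$ has multiplier norm at most
$\sqrt C$. Let $r\to1$.
\end{proof}

\noindent{\bf Remark.}
For $n\ge2$, even the pointwise part of Theorem~\ref{main} fails in $O^+$. Let
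$g=(1+2z_1z_2)/(1-2z_1z_2)$. On the circle
$z=r(e^{i\theta},e^{-i\theta},0,\dots,0)/\sqrt2$ it equals $(1+r^2)/(1-r^2)$.
The mean of $k(z,\zeta)$ over this circle is
$(1-2r^2\overline{\zeta_1\zeta_2})^{-1/2}$, so the mean of any $\Re H\mu$ is
only $O((1-r)^{-1/2})$.

\section{Duality results}

Let $R^+$ be the class obtained in (MP) when $W$ is replaced by a commuting row
contraction. Jury \cite{J1} proved that $R^+$ is the dual cone of $S^+$ under
the Fantappi\`e pairing, and that $M^+\subsetneq R^+\subsetneq S^+$ for
$n\ge2$. By Theorem~\ref{main}, every element of $S^+$ is dominated by an
element of the dual cone. In this section we show that the two cones
nevertheless have different linear spans, and we find the size of the gap.

\begin{theorem}\label{log}
For $n,N\ge2$, let $\Gamma(n,N)$ be the best constant in the inequality
$\|p_s(T)\|\le\Gamma\|M_p\|$, where $T$ is any row contraction and $p$ any
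polynomial of degree at most $N$. Then $\Gamma(n,N)/\sqrt{\log N}$ lies between
two positive absolute constants. The lower bound holds already for $T=L$.
\end{theorem}

\begin{proof}
Let $\mathcal A_a$ be the space $\h_a$ in the single variable $z_1$, so a Hardy
or weighted Bergman space of the disk. By (\ref{mono}), $\h$ is the orthogonal
sum, over the normalized monomials $u$ in $z_2,\dots,z_n$, of the isometric
copies $u\,\mathcal A_{1+\deg u}$. Hence $S_1$ is subnormal and, by unitary
invariance, so is each $M_{k_z}$.

Suppose that $\|M_p\|\le1$. Subnormal operators are hyponormal, so
$$
|(R+1)v_p(z)|=|\la p,k_z^2p\ra|\le\|M_{k_z}^*p\|\,\|k_zp\|
\le\|k_zp\|^2\le\frac1{1-|z|} .
$$
Integrating along the radius gives $|v_p(z)|\le1+\log\frac1{1-|z|}$. Take
$|z|=1-1/N$. Since $v_p$ has degree at most $N$,
$$
\sup_\B|v_p|\le(1-1/N)^{-N}(1+\log N)\le4(1+\log N).
$$
So $\sigma(p)\le8(1+\log N)$, and Theorem~\ref{vN} gives the upper bound.

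For the lower bound, write $(1-z_1)^{-1/2}=\sum c_mz_1^m$. The $c_m$ decrease
and are comparable to $(m+1)^{-1/2}$. Multiplication by this function maps
$\mathcal A_a$ to $\mathcal A_{a+1}$ with a bound independent of $a$. For $a=1$
this holds because $dA/|1-z_1|$ is a Carleson measure. For $a\ge2$ it follows
from $1-|z_1|^2\le2|1-z_1|$ and
$$
\|f\|_{\mathcal A_a}^2=\frac{a-1}\pi\int|f|^2(1-|z_1|^2)^{a-2}\,dA .
$$
So $\varphi=z_2(1-z_1)^{-1/2}$ is a multiplier when $n=2$.

Let $p=z_2\sum_{m<N}c_mz_1^m$. In the monomial basis, the matrix of $M_p$ lies
entrywise between $0$ and that of $M_\varphi$. So $\|M_p\|$ is bounded
uniformly in $N$ when $n=2$, and by (D) the same bound holds for all $n$. On
the other hand, $\|z_2z_1^m\|^2=1/(m+1)$, so
$$
\|p_s(L)\|^2\ge V_p(e_1)\ge v_p(e_1)=\sum_{l\le m<N}\frac{c_lc_m}{m+1}
\ge\sum_{m<N}c_m^2 ,
$$
and the last sum is comparable to $\log N$.
\end{proof}

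That $\sigma(p)$ is not controlled by $\|M_p\|^2$ was known \cite{A2}; the new
point is the exact rate for the symmetrized calculus.

\begin{cor}
For $n\ge2$, the cone $S^+$ is not contained in the linear span of $R^+$.
\end{cor}

\begin{proof}
Suppose it were. For $\xi\in\K$, the function
$\la[2(I-z\cdot L)^{-1}-I]\xi,\xi\ra$ would be a linear combination of
functions of the same form built from commuting row contractions. Comparing
Taylor coefficients and using (D), we would get
$|\la p_s(L)\xi,\xi\ra|\le c_\xi\|M_p\|$ for all $p$. Polarization and the
uniform boundedness principle then contradict Theorem~\ref{log}.
\end{proof}

\section{Infinitely many variables}

Now let $\B$ be the unit ball of $\ell^2$, and define $\h$, $\K$ and $S^+$ as
before. Give $\overline\B$ the weak topology, in which it is compact. For
$f\in\h$, put $V_f(z)=2\la f,k_zf\ra-\|f\|^2$ and $\sigma(f)=\sup_\B\Re V_f$.
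Let $\|f\|_s\in[0,\infty]$ be the norm of the map $\xi\mapsto f\otimes\xi$ on
tensors of finite degree.

\begin{theorem}\label{infty}
(i) For every $g\in S^+$ there is a positive measure $\mu$ on $\overline\B$, of
mass $C\Re g(0)$, with $H\mu-g\in S^+$.

(ii) For every $f\in\h$, we have $\sigma(f)\le\|f\|_s^2\le C\sigma(f)$. In
particular, if $\Re V_f$ is bounded, then $f$ is a multiplier of $\h$.
\end{theorem}

\begin{proof}
(i) Repeat the proof of Theorem~\ref{main} with polynomials in finitely many
variables. The functions $\psi_F$ depend on finitely many coordinates, so they
are continuous on $\overline\B$, and we carry out the separation in
$C(\overline\B)$. The kernel $K_{H\mu-g}$ is then positive on the finitely
supported points of $\B$. It is norm continuous, since the Cayley transform of
$g$ is a multiplier of $\h$. So it is positive on $\B$.

(ii) Let $p_m$ be the $m$th Fej\'er mean of $f(z_1,\dots,z_m,0,\dots)$. Then
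$p_m\to f$ in $\h$, and $p_m$ is an average of compositions of $f$ with unitary
maps of $\ell^2$. Both $\|\cdot\|_s$ and $\sigma$ are unitarily invariant,
convex and lower semicontinuous on $\h$; for $\sigma$, note that
$f\mapsto\Re V_f(z)$ is a continuous non-negative quadratic form. Hence
$\|p_m\|_s\to\|f\|_s$ and $\sigma(p_m)\to\sigma(f)$, and the inequalities
follow from Theorem~\ref{vN}. Finally, $M_f$ is the compression of
$\xi\mapsto f\otimes\xi$ to $\h$.
\end{proof}

\noindent{\bf Remark.}
By \cite{AM}, a separable complete Pick space, normalized at a point $x_0$, has
kernel $k(b(x),b(y))$ for some map $b$ into $\B$ with $b(x_0)=0$, and its
contractive multipliers extend to contractive multipliers of $\h$. Apply this
to Cayley transforms. If $(g(x)+\overline{g(y)})\,k(b(x),b(y))$ is positive
semi-definite, then by (i) it is dominated by the corresponding kernel of
$(H\mu)\circ b$, where $\mu$ has mass $C\Re g(x_0)$. So the domination theorem
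holds in all these spaces with the same constant.

\end{document}
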